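\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{intthm}{Theorem}
\renewcommand{\theintthm}{\Alph{intthm}}
\swapnumbers
\newtheorem{lem}{Lemma}[section]
\newtheorem{prp}[lem]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[lem]{Definition}
\newtheorem{rmk}[lem]{Remark}
\newenvironment{pg}[1]{\par\medskip\refstepcounter{lem}\noindent
  \textbf{\thelem. #1.}\ \ignorespaces}{\par\medskip}

\newcommand{\GF}{\mathsf{GF}}
\newcommand{\PGF}{\mathsf{PGF}}
\newcommand{\Flat}{\mathsf{Flat}}
\newcommand{\Prj}{\mathsf{Prj}}
\newcommand{\Cot}{\mathsf{Cot}}
\newcommand{\Rep}{\mathsf{Rep}}
\newcommand{\op}{^{\mathsf{op}}}
\newcommand{\CC}{\mathrm{C}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\ZZ}{\mathbb{Z}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\Cone}{Cone}

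\begin{document}

\title[Gorenstein flat representations by elementary means]
{Gorenstein flat representations of quivers\\ by elementary means}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Left rooted quiver, Gorenstein flat representation, totally acyclic complex}
\subjclass[2020]{18G25; 16G20}

\begin{abstract}
Di, Estrada, Liang and Odaba\c{s}{\i} characterized the Gorenstein flat representations of a left rooted quiver over an arbitrary ring. We give a short proof of their theorem that uses no cotorsion pairs, no character duality and no Gorenstein injective objects. The quiver is handled by a leading term argument and one pushout at each vertex. We also need the theorem of \v{S}aroch and \v{S}\v{t}ov\'{\i}\v{c}ek that Gorenstein flat modules are closed under extensions, and we prove it directly from the Govorov--Lazard theorem.
\end{abstract}

\maketitle

\section*{Introduction}
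\noindent
Many homological properties of a quiver representation can be recognized from data attached to the vertices. Fix a ring $R$ and a left rooted quiver $Q$, and let $\Rep(Q,R)$ be the category of representations of $Q$ by left $R$-modules. For a representation $X$, the arrows ending at a vertex $i$ give a map
\[
\varphi_i^X\colon X[i]\longrightarrow X(i),\qquad\text{where}\quad X[i]=\bigoplus_{a\colon j\to i}X(j).
\]
Write $\CC_i(X)$ for its cokernel. Given a class $\mathsf X$ of modules, let $\Phi(\mathsf X)$ consist of those $X$ for which every $\varphi_i^X$ is injective and all $X(i)$ and $\CC_i(X)$ lie in $\mathsf X$.

Applied to the projective modules, $\Phi$ produces the projective representations; this is due to Enochs and Estrada \cite[thm.~3.1]{EE}. Enochs, Oyonarte and Torrecillas \cite[thm.~3.7]{EOT} proved the flat analogue, and Eshraghi, Hafezi and Salarian \cite[thm.~3.5.1]{EHS} the Gorenstein projective one. The class $\GF(R)$ of Gorenstein flat modules was treated under additional hypotheses in \cite{EEGR} and \cite{Bak}. The general case is the main theorem of Di, Estrada, Liang and Odaba\c{s}{\i} \cite[thm.~A]{DELO}, and our purpose is to simplify its proof.

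\begin{intthm}\label{A}
For every ring $R$ and every left rooted quiver $Q$, the Gorenstein flat objects of $\Rep(Q,R)$ are exactly the objects of $\Phi(\GF(R))$.
\end{intthm}

The proof in \cite{DELO} embeds an object of $\Phi(\GF(R))$ in a flat representation by means of a transfinite system of truncated representations, using the completeness of the flat cotorsion pair \cite{BEE} at each step. It controls tensor products by passing to character duals and invoking the structure theory of Gorenstein injective representations from \cite{EHS}. Di, Li, Liang and Yu \cite{DLLY} later extended the theorem to diagrams of rings, in the framework of abelian model structures.

Here the embedding comes from a single pushout at each vertex (Lemma~\ref{embed}). This is the latching construction familiar from model structures on diagram categories; see Hovey \cite[sec.~5.1]{Ho}. Tensor products are controlled by a three-term sequence, whose exactness is seen by inspecting one coordinate (Lemma~\ref{lead}).

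\begin{center}
$\ast\ \ \ast\ \ \ast$
\end{center}
\noindent
Both \cite{DELO} and \cite{DLLY} build on the work of \v{S}aroch and \v{S}\v{t}ov\'{\i}\v{c}ek \cite{SS}, whose methods include definable classes and a singular compactness theorem. Our proof of Theorem~\ref{A} needs only the following part of \cite[cor.~4.12]{SS}.

\begin{intthm}\label{B}
Over every ring, an extension of two Gorenstein flat modules is Gorenstein flat.
\end{intthm}

This ingredient cannot be avoided, since it follows in a few lines from Theorem~\ref{A} for the quiver $1\to2\to3$ (Remark~\ref{converse}). We therefore prove it as well, using only mapping cones and countable unions. Beyond textbook homological algebra, the entire proof of Theorem~\ref{A} then rests on the Govorov--Lazard theorem and on the two basic facts from \cite{EOT} recalled in \ref{quivers}.

Section~\ref{s1} fixes conventions. Section~\ref{s2} shows that total acyclicity can be tested at the vertices, and Section~\ref{s3} deduces Theorem~\ref{A} from Theorem~\ref{B}. Section~\ref{s4}, which involves no quivers, proves Theorem~\ref{B}. Section~\ref{s5} is a supplement that shortens the passage to the model structures of \cite{DELO}.

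\section{Preliminaries}\label{s1}
\noindent
The ring $R$ is associative and unital. Modules are left modules unless we say otherwise, $\otimes$ means $\otimes_R$, and \emph{the letter $I$ always denotes an injective right $R$-module}. Differentials lower degrees. An \emph{extension of $K$ by $M$} is a module $N$ that fits in an exact sequence $0\to M\to N\to K\to0$.

\begin{pg}{Gorenstein flat modules}
A complex $G$ of flat modules is \emph{totally acyclic} if $G$ and all the complexes $I\otimes G$ are acyclic. A module is \emph{Gorenstein flat} if it is isomorphic to $\Coker(G_1\to G_0)$ for such a complex. The class $\GF(R)$ contains the class $\Flat(R)$ of flat modules and is closed under direct sums. We call a module $M$ \emph{Tor-orthogonal} if $\Tor_m^R(I,M)=0$ for all $I$ and all $m\ge1$.
\end{pg}

We record four standard consequences of the definition.

\begin{lem}\label{basic}
The following hold.
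\begin{enumerate}
\item[(a)] Gorenstein flat modules are Tor-orthogonal.
\item[(b)] Let $0\to M^k\to G_{-k-1}\to M^{k+1}\to0$, for $k\ge0$, be exact sequences with flat middle terms and Tor-orthogonal end terms. Splicing them with any flat resolution $\cdots\to G_1\to G_0$ of $M^0$ gives a totally acyclic complex.
\item[(c)] A module $M$ is Gorenstein flat if and only if it embeds in a flat module with Gorenstein flat cokernel.
\item[(d)] A Gorenstein flat module $M$ of flat dimension at most one is flat.
\end{enumerate}
\end{lem}

\begin{proof}
If $G$ is an acyclic complex of flat modules and $L$ is a right module, then
\begin{equation}\label{tor}
\Tor^R_m\bigl(L,\Coker(G_{n+1}\to G_n)\bigr)\cong\HH_{n+m}(L\otimes G)\qquad(n\in\ZZ,\ m\ge1).
\end{equation}
This gives (a) and (b). For ``only if'' in (c), use the embedding of $M$ in $G_{-1}$. For ``if'', $M$ is Tor-orthogonal by dimension shifting; apply ``only if'' repeatedly, starting from the given cokernel, and use (b). For (d), embed an arbitrary right module $L$ in some $I$. Both ends of the exact sequence
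$\Tor_2^R(I/L,M)\to\Tor_1^R(L,M)\to\Tor_1^R(I,M)$
vanish, so $M$ is flat.
\end{proof}

\begin{pg}{Left rooted quivers and flat representations}\label{quivers}
We write $s(a)$ and $t(a)$ for the source and target of an arrow $a$. By \cite[prop.~3.6]{EOT}, a quiver is \emph{left rooted} precisely when it has no infinite path $\cdots\to\bullet\to\bullet\to\bullet$. From now on $Q$ is such a quiver. It has no oriented cycles, and we may use \emph{induction on vertices}: when proving a statement or making a construction at $i$, we may assume that this has been done at the source of every arrow ending at $i$.

A representation is \emph{flat} if it is a direct limit of projective representations. By \cite[thm.~3.7]{EOT}, the flat representations are the objects of $\Phi(\Flat(R))$.
\end{pg}

\section{A presentation of tensor products of representations}\label{s2}
\noindent
In this section we reduce total acyclicity over $Q$ to total acyclicity over $R$.

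\begin{pg}{Tensor products}
Let $X\in\Rep(Q,R)$ and $Y\in\Rep(Q\op,R\op)$. An arrow $a\colon j\to i$ acts by maps $X(j)\to X(i)$ and $Y(i)\to Y(j)$, written $x\mapsto ax$ and $y\mapsto ya$. Let $Y\otimes_QX$ be the cokernel of
\[
\delta\colon\bigoplus_iY(i)\otimes X[i]\longrightarrow\bigoplus_iY(i)\otimes X(i),\qquad
\delta(y\otimes x)=y\otimes ax-ya\otimes x,
\]
where $y\in Y(i)$ and $x$ lies in the summand of $X[i]$ indexed by $a$. A homomorphism from this cokernel to an abelian group $A$ is a family of $R$-balanced pairings $Y(i)\times X(i)\to A$ with $\langle y,ax\rangle=\langle ya,x\rangle$, that is, a morphism $Y\to\Hom_\ZZ(X,A)$. Thus $-\otimes_QX$ is left adjoint to $\Hom_\ZZ(X,-)$, which is its definition in \cite[2.1]{DELO}.
\end{pg}

\begin{dfn}
A complex $F$ of flat representations is \emph{totally acyclic} if $F$ is acyclic and so is $E\otimes_QF$ for each injective $E\in\Rep(Q\op,R\op)$. As in \cite[def.~3.2]{DELO}, a representation is \emph{Gorenstein flat} if it is isomorphic to $\Coker(F_1\to F_0)$ for such a complex.
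\end{dfn}

The next sequence is a tensor form of the standard resolution of a representation.

\begin{lem}\label{lead}
For $F\in\Phi(\Flat(R))$ and $Y\in\Rep(Q\op,R\op)$, the natural sequence
\[
0\to\bigoplus_iY(i)\otimes F[i]\xrightarrow{\ \delta\ }\bigoplus_iY(i)\otimes F(i)\to Y\otimes_QF\to0
\]
is exact. Consequently, the functor $-\otimes_QF$ is exact.
\end{lem}

\begin{proof}
Let $z=(z_i)$ be a nonzero element of the first sum. Its support is finite and $Q$ has no oriented cycles, so there is a vertex $i$ with $z_i\ne0$ and $z_k=0$ for every arrow $i\to k$. The $i$th coordinate of $\delta(z)$ is then $(1\otimes\varphi_i^F)(z_i)$. This is nonzero, because $\varphi_i^F$ is injective with flat cokernel. Hence $\delta$ is injective. The first two terms are exact functors of $Y$, and so is the third by the Snake Lemma.
\end{proof}

\begin{pg}{Injective representations}\label{inj}
We recall a standard construction; compare \cite{HJ}. For a vertex $i$, let $\mathsf g_i(I)(j)$ be the right module of all functions from the set of paths from $i$ to $j$ into $I$. The rule $(ea)(p)=e(ap)$, where $ap$ is $p$ followed by $a$, makes $\mathsf g_i(I)$ an object of $\Rep(Q\op,R\op)$. Morphisms $Y\to\mathsf g_i(I)$ correspond naturally to homomorphisms $\lambda\colon Y(i)\to I$, via $y\mapsto(p\mapsto\lambda(yp))$. Hence $\mathsf g_i(I)$ is injective, and every $Y$ embeds in a product of representations of this form. An injective representation $E$ is a summand of such a product, so all the modules $E(j)$ are injective.

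Each nontrivial path starting at $i$ is uniquely of the form $qb$ with $b$ an arrow. Thus $e\mapsto(q\mapsto e(qb))_b$ defines an exact sequence
\begin{equation}\label{stalk}
0\to\mathsf s_i(I)\to\mathsf g_i(I)\to\prod_{s(b)=i}\mathsf g_{t(b)}(I)\to0,
\end{equation}
where $\mathsf s_i(I)$ is $I$ at $i$ and zero elsewhere. For $Y=\mathsf s_i(I)$ the map $\delta$ is $I\otimes\varphi_i^X$, so $\mathsf s_i(I)\otimes_QX\cong I\otimes\CC_i(X)$.
\end{pg}

The following is a flat counterpart of the criterion in \cite[thm.~3.1.6]{EHS}.

\begin{prp}\label{local}
A complex $F$ of flat representations is totally acyclic if and only if every $F(i)$ is totally acyclic. In that case every $\CC_i(F)$ is totally acyclic too.
\end{prp}

\begin{proof}
Suppose that all $F(i)$ are totally acyclic. Then $F$ is acyclic and all $F[i]$ are totally acyclic. Apply Lemma~\ref{lead} degreewise, with $Y=E$ injective. Since each $E(i)$ is injective, the first two complexes in the sequence are acyclic. Hence so is $E\otimes_QF$.

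Conversely, let $F$ be totally acyclic. Applying $-\otimes_QF$ to \eqref{stalk} gives a short exact sequence of complexes whose last two terms are acyclic. So $I\otimes\CC_i(F)$ is acyclic. Now consider the exact sequence of complexes of flat modules
\[
0\to F[i]\to F(i)\to\CC_i(F)\to0 .
\]
Its first two terms are acyclic, so $\CC_i(F)$ is acyclic, and hence totally acyclic. By induction on vertices we may assume that $F[i]$ is totally acyclic. The sequence stays exact under $I\otimes-$, so $F(i)$ is totally acyclic as well.
\end{proof}

\section{Gorenstein flat representations}\label{s3}
\noindent
We now deduce Theorem~\ref{A} from Theorem~\ref{B}. The latter enters only in the next lemma, which takes the place of \cite[3.4--3.7]{DELO}.

\begin{lem}\label{embed}
Every $X\in\Phi(\GF(R))$ embeds in a representation $W\in\Phi(\Flat(R))$ with $W/X\in\Phi(\GF(R))$.
\end{lem}

\begin{proof}
By induction on vertices we construct a flat module $W(i)\supseteq X(i)$ with $W(i)/X(i)$ Gorenstein flat, and a map $\varphi_i^W\colon W[i]\to W(i)$ extending $\varphi_i^X$. These data define a representation $W\supseteq X$.

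At the vertex $i$, the flat module $W[i]\supseteq X[i]$ is already given, and $W[i]/X[i]$ is Gorenstein flat. Let $P$ be the pushout of the monomorphisms $W[i]\leftarrow X[i]\to X(i)$. It contains $W[i]$ and $X(i)$, and
\[
P/W[i]\cong\CC_i(X),\qquad P/X(i)\cong W[i]/X[i].
\]
By the first isomorphism and Theorem~\ref{B}, $P$ is Gorenstein flat. Choose a flat module $W(i)\supseteq P$ with $Z=W(i)/P$ Gorenstein flat, and let $\varphi_i^W$ be the inclusion of $W[i]$ in $W(i)$. We obtain exact sequences
\begin{gather*}
0\to W[i]/X[i]\to W(i)/X(i)\to Z\to0,\\
0\to\CC_i(X)\to W(i)/W[i]\to Z\to0.
\end{gather*}
Both middle terms are Gorenstein flat by Theorem~\ref{B}. In particular, the induction step is complete.

The monomorphism in the first sequence is $\varphi_i^{W/X}$, so $W/X\in\Phi(\GF(R))$. The module $\CC_i(W)=W(i)/W[i]$ is Gorenstein flat of flat dimension at most one, so it is flat by Lemma~\ref{basic}(d). Thus $W\in\Phi(\Flat(R))$.
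\end{proof}

\begin{pg}{Proof of Theorem~\ref{A}}
Let $X=\Coker(F_1\to F_0)$ for a totally acyclic complex $F$ of flat representations. The modules $X(i)$ and $\CC_i(X)$ are the corresponding cokernels in $F(i)$ and $\CC_i(F)$, so they are Gorenstein flat by Proposition~\ref{local}. As $X$ embeds in $F_{-1}$, the map $\varphi_i^X$ is a restriction of the injective map $\varphi_i^{F_{-1}}$. Hence $X\in\Phi(\GF(R))$.

Conversely, let $X=X^0\in\Phi(\GF(R))$. Repeated use of Lemma~\ref{embed} gives exact sequences
\[
0\to X^k\to F_{-k-1}\to X^{k+1}\to0\qquad(k\ge0)
\]
with $F_{-k-1}$ flat and $X^{k+1}\in\Phi(\GF(R))$. Splice them with a projective resolution of $X$ to get a complex $F$ of flat representations with $X\cong\Coker(F_1\to F_0)$. Each $F(i)$ is totally acyclic by Lemma~\ref{basic}(a,b). So $F$ is totally acyclic by Proposition~\ref{local}, and $X$ is Gorenstein flat.\qed
\end{pg}

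\begin{rmk}\label{converse}
Theorem~\ref{A} for the quiver $1\to2\to3$ implies Theorem~\ref{B}. Indeed, let $N$ be an extension of $K$ by $M$, with $K,M\in\GF(R)$. Write $K=P/\Omega$ with $P$ projective; then $\Omega\in\GF(R)$ by Lemma~\ref{basic}(c). A lift $P\to N$ restricts to a map $f\colon\Omega\to M$. The representation
\[
X\colon\quad\Omega\xrightarrow{\ (-f,1)\ }M\oplus\Omega\hookrightarrow M\oplus P
\]
has cokernels $\CC_i(X)$ equal to $\Omega$, $M$ and $K$, so it lies in $\Phi(\GF(R))$. Also $X(3)/X(1)\cong N$. If $X=\Coker(F_1\to F_0)$ with $F$ totally acyclic, then $F(3)/F(1)$ is an extension of $\CC_3(F)$ by $\CC_2(F)$. It is totally acyclic by Proposition~\ref{local}, and its cokernel in degree $0$ is $N$.
\end{rmk}

\section{Extensions of Gorenstein flat modules}\label{s4}
\noindent
This section proves Theorem~\ref{B}. Of the preceding results it uses only Lemma~\ref{basic} and formula \eqref{tor}. We need the Govorov--Lazard theorem \cite{La}: every flat module is a direct limit of finitely generated free modules.

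Call a complex \emph{finite} if each of its terms is finitely generated and free; it need not be bounded. Recall that the cone of a chain map $v\colon A\to B$ contains $B$, as a direct summand in each degree, with quotient the shift $\Sigma A$. The composite $A\to\Cone(v)$ is null-homotopic, and a chain map $u$ defined on $B$ extends to $\Cone(v)$ whenever $uv$ is null-homotopic.

The first lemma is a variant of a construction of Neeman \cite{Ne}.

\begin{lem}\label{finite}
Let $G$ be a complex of flat modules and $L$ a right module. Every class in $\HH_n(L\otimes G)$ comes from $\HH_n(L\otimes S)$ under some chain map $S\to G$ with $S$ finite.
\end{lem}

\begin{proof}
Write each $G_k$ as a direct limit of finitely generated free modules. Put $S_k=0$ for $k>n$. For $k\le n$ we choose $S_k$ from the $k$th direct system, by descending induction. Choose $S_n$ so that a cycle representing the class is the image of some $z\in L\otimes S_n$. The map $S_n\to G_n\to G_{n-1}$ factors through some $S_{n-1}$. Going far enough in the system, we may assume that $z$ maps to zero in $L\otimes S_{n-1}$. For $k<n$, factor $S_k\to G_k\to G_{k-1}$ through some $S_{k-1}$. The finitely generated module $S_{k+1}$ maps to zero in $G_{k-1}$, so we may likewise assume that $S_{k+1}\to S_k\to S_{k-1}$ is zero.
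\end{proof}

Next we enlarge finite complexes to countably generated ones with better properties. Reduction to countably presented objects is also a guiding idea in \cite{SS}; here the objects are written down directly.

\begin{lem}\label{countable}
Let $G$ be a complex of flat modules with $I\otimes G$ acyclic for all $I$. Every chain map $u\colon S\to G$ with $S$ finite factors through a complex $T$ of free modules such that $I\otimes T$ and $\Hom_R(T,F)$ are acyclic for all $I$ and all flat modules $F$.
\end{lem}

\begin{proof}
Put $S^*=\Hom_R(S,R)$. For $I$ injective and $F$ flat there are isomorphisms, natural in the finite complex $S$,
\begin{equation}\label{dual}
\begin{aligned}
\HH_n(I\otimes S)&\cong\Hom_{R\op}(\HH^n(S^*),I),\\
\HH^n(\Hom_R(S,F))&\cong\HH^n(S^*)\otimes F.
\end{aligned}
\end{equation}

Fix $n$. We first extend $u$ to a finite complex $S'\supseteq S$ such that the restriction map $\HH^n((S')^*)\to\HH^n(S^*)$ is zero. Choose an embedding $\iota\colon\HH^n(S^*)\to I$ and view it as a class in $\HH_n(I\otimes S)$. Let $D=\Sigma^{-1}\Cone(u)$, a complex of flat modules, and let $p\colon D\to S$ be the projection. Then $up$ is null-homotopic, and $I\otimes p$ is a quasi-isomorphism because $I\otimes G$ is acyclic. By Lemma~\ref{finite} there is a chain map $v$ from a finite complex to $D$ such that $\iota$ lies in the image of $\HH_n(I\otimes pv)$. Put $S'=\Cone(pv)$. Then $u$ extends to $S'$, and $\iota$ becomes zero in $\HH_n(I\otimes S')$. By \eqref{dual}, the composite
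\[
\HH^n((S')^*)\longrightarrow\HH^n(S^*)\xrightarrow{\ \iota\ }I
\]
is zero. Since $\iota$ is injective, the first map is zero.

Repeat this step along a sequence of degrees in which every integer occurs infinitely often. We get finite complexes $S=S^0\subseteq S^1\subseteq\cdots$, with inclusions that split in each degree with free complements. Their union $T$ is a complex of free modules, and $u$ extends to it. For each $n$, infinitely many of the maps $\HH^n((S^{k+1})^*)\to\HH^n((S^k)^*)$ vanish. By \eqref{dual}, this gives $\HH_n(I\otimes T)=\varinjlim\HH_n(I\otimes S^k)=0$.

The restriction maps $\Hom_R(S^{k+1},F)\to\Hom_R(S^k,F)$ are surjective. With $\rho$ denoting their product, we therefore have an exact sequence of complexes
\[
0\to\Hom_R(T,F)\to\prod_k\Hom_R(S^k,F)\xrightarrow{\ 1-\rho\ }\prod_k\Hom_R(S^k,F)\to0.
\]
On $n$th cohomology, \eqref{dual} shows that $1+\rho+\rho^2+\cdots$ is a finite sum in each coordinate, so it is an inverse of $1-\rho$. Hence $\Hom_R(T,F)$ is acyclic.
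\end{proof}

The last preparation is a small object argument.

\begin{lem}\label{pure}
Let $G$ be a complex of flat modules with $I\otimes G$ acyclic for all $I$. Let $F$ be a flat module and $f\colon G_1\to F$ a map with $f\partial=0$. Then there is a complex $G'\supseteq G$ of flat modules such that $L\otimes G'$ is acyclic for every right module $L$, and $f$ extends to a map $f'\colon G'_1\to F$ with $f'\partial=0$.
\end{lem}

\begin{proof}
View $f$ as a chain map $G\to\Sigma F$. Up to isomorphism, the chain maps $u$ from finite complexes to $G$ form a set. Factor each $u$ through a complex $T_u$ as in Lemma~\ref{countable}, and put
\[
G^1=\Cone\Bigl(\,\bigoplus_uT_u\to G\Bigr).
\]
This is a complex of flat modules with $I\otimes G^1$ acyclic for all $I$. The map $f$ extends to $G^1$, because $\prod_u\Hom_R(T_u,F)$ is acyclic. Every $u$ becomes null-homotopic in $G^1$, so by Lemma~\ref{finite} the map $\HH(L\otimes G)\to\HH(L\otimes G^1)$ is zero for every $L$. Iterate to get $G\subseteq G^1\subseteq G^2\subseteq\cdots$, and let $G'$ be the union. Then $f$ extends to $G'$, and $\HH(L\otimes G')=\varinjlim\HH(L\otimes G^k)=0$.
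\end{proof}

\begin{pg}{Proof of Theorem~\ref{B}}
Let $\mathsf E$ be the class of extensions of two Gorenstein flat modules. Its members are Tor-orthogonal. By Lemma~\ref{basic}(b), it suffices to embed each $N\in\mathsf E$ in a flat module with cokernel in $\mathsf E$.

Let $0\to M\to N\to K\to0$ be exact with $M,K\in\GF(R)$. Choose a flat module $F\supseteq M$ with $F/M\in\GF(R)$, and a totally acyclic complex $G$ with $K=\Coker(G_1\to G_0)$. By Lemma~\ref{basic}(b) we may take $G_0$ projective. Lift $G_0\to K$ to $g\colon G_0\to N$. Then $f=g\partial$ maps $G_1$ into $M\subseteq F$, we have $f\partial=0$, and $N$ is the pushout of $M\xleftarrow{f}G_1\xrightarrow{\partial}G_0$.

Take $G'$ and $f'$ from Lemma~\ref{pure}, and let $F'$ be the pushout of $F\xleftarrow{f'}G'_1\xrightarrow{\partial}G'_0$. As $G'$ is acyclic, $f'$ vanishes on the kernel of $\partial$, so $F\to F'$ is injective. Its cokernel is $\Coker(G'_1\to G'_0)$, which is flat by \eqref{tor}. Hence $F'$ is flat. The induced map of pushouts $N\to F'$ extends the inclusion $M\subseteq F'$. Combining it with $N\to K\subseteq G_{-1}$, we get a map
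\[
N\longrightarrow F'\oplus G_{-1}.
\]
By the Snake Lemma this map is injective, and its cokernel is an extension of the Gorenstein flat module $G_{-1}/K$ by $F'/M$.

It remains to see that $F'/M$ is Gorenstein flat. It is an extension of the flat module $F'/F$ by $F/M$, an easy case that goes back to Bennis \cite{Be}. Embed $F/M$ in a flat module $F''$ with cokernel $Z\in\GF(R)$. The pushout of $F''\leftarrow F/M\to F'/M$ is an extension of $F'/F$ by $F''$, so it is flat. It contains $F'/M$ with quotient $Z$, and Lemma~\ref{basic}(c) applies.\qed
\end{pg}

\section{A supplement on model structures}\label{s5}
\noindent
The proof of Theorem~\ref{A} is complete. We close by noting that the second transfinite construction of \cite{DELO}, which identifies the trivial objects in its Theorems B and C, can be omitted.

\begin{pg}{Hovey triples}\label{hovey}
Let $\mathsf A$ be an AB4 abelian category with enough injectives. A \emph{hereditary Hovey triple} is a triple $(\mathsf C,\mathsf W,\mathsf F)$ of classes such that $(\mathsf C,\mathsf W\cap\mathsf F)$ and $(\mathsf C\cap\mathsf W,\mathsf F)$ are complete hereditary cotorsion pairs and $\mathsf W$ is thick. Here \emph{thick} means closed under summands and two-out-of-three in short exact sequences. Write $\Rep(Q,\mathsf Y)$ for the class of representations with all values in $\mathsf Y$.

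Like \cite{DELO}, we start from the theorem of Holm and J{\o}rgensen \cite[thms.~7.4, 7.6 and 7.9]{HJ} and Odaba\c{s}{\i} \cite[thm.~4.6]{Od}: if $(\mathsf X,\mathsf Y)$ is a complete hereditary cotorsion pair in $\mathsf A$, then $(\Phi(\mathsf X),\Rep(Q,\mathsf Y))$ is one in $\Rep(Q,\mathsf A)$.
\end{pg}

The next result is \cite[thm.~B]{DELO}. The coproduct argument of \cite[4.2]{DELO} already suffices to prove it.

\begin{prp}\label{triple}
If $(\mathsf C,\mathsf W,\mathsf F)$ is a hereditary Hovey triple on $\mathsf A$, then $(\Phi(\mathsf C),\Rep(Q,\mathsf W),\Rep(Q,\mathsf F))$ is one on $\Rep(Q,\mathsf A)$.
\end{prp}

\begin{proof}
The class $\Rep(Q,\mathsf W)$ is thick and meets $\Rep(Q,\mathsf F)$ in $\Rep(Q,\mathsf W\cap\mathsf F)$. By \ref{hovey}, we need only check that $\Phi(\mathsf C)\cap\Rep(Q,\mathsf W)=\Phi(\mathsf C\cap\mathsf W)$. The inclusion $\supseteq$ is clear. If $X$ is in the left-hand side, then $X[i]\in\mathsf C\cap\mathsf W$, as the left class of a cotorsion pair is closed under coproducts. Thickness gives $\CC_i(X)\in\mathsf W$.
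\end{proof}

\begin{rmk}
Define $\PGF(R)$ and $\PGF(Q)$ like the Gorenstein flat classes, but with totally acyclic complexes whose terms are projective. Let $\Cot=\Flat^\perp$, where $\perp$ refers to $\Ext^1$. By \cite[sec.~4]{SS}, $(\GF(R),\PGF(R)^\perp,\Cot(R))$ is a hereditary Hovey triple. Moreover, $(\PGF(R),\PGF(R)^\perp)$ is a complete hereditary cotorsion pair whose two classes meet in the class $\Prj(R)$ of projective modules. By \ref{quivers} and \ref{hovey} we have $\Cot(Q)=\Rep(Q,\Cot(R))$. So Theorem~\ref{A} and Proposition~\ref{triple} give the hereditary Hovey triple
\[
\bigl(\GF(Q),\ \Rep(Q,\PGF(R)^\perp),\ \Cot(Q)\bigr).
\]

The projective representations are the objects of $\Phi(\Prj(R))$ by \cite[thm.~3.1]{EE}, and $\PGF(R)$ is closed under sums and extensions. Hence the proofs of Lemma~\ref{embed} and Theorem~\ref{A} apply with $\Prj$ and $\PGF$ in place of $\Flat$ and $\GF$. The one change is that $\CC_i(W)$ is now projective because $\Ext^1_R(\CC_i(W),W[i])=0$. Thus $\PGF(Q)=\Phi(\PGF(R))$, and by \ref{hovey} the middle class above equals $\PGF(Q)^\perp$. This recovers \cite[thm.~C]{DELO}.
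\end{rmk}

\end{document}
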